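\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\lk}{\operatorname{lk}}
\begin{document}

\title{An intersection formula for quantum deformations of fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{small}
\noindent \textsf{ABSTRACT.} We give a short proof of U.\ Kaiser's description of
the two-term skein modules of an oriented $3$-manifold. The isomorphism is written
down directly: join a link to reference knots by annuli, and intersect the annuli
with the push-offs of both ends. The proof uses only intersection numbers in the
$3$-manifold and general position for one-parameter families of curves.

\smallskip

\noindent \textsf{MATHSUBJECT CLASS.} 57K31, 57K10
\end{small}

\section{Introduction}

We work in a smooth oriented $3$-manifold $M$, which may have boundary and need not
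be compact. Links lie in the interior of $M$ and are framed, oriented and unordered.
The empty link is allowed.

Put $R=\Z[q^{\pm1}]$. J.\ Przytycki's \textit{quantum deformation of $\pi_1(M)$}
[P1] is the $R$-module $\mathcal{S}(M)$ generated by the isotopy classes of links,
subject to
$$K_+=q^2K_-,\qquad K^{(1)}=qK.$$
The link $K_+$ arises from $K_-$ by turning a negative crossing in a ball into a
positive one, with blackboard framings in the ball. The link $K^{(1)}$ arises from
$K$ by one positive twist of the framing. The structure of $\mathcal{S}(M)$, asked
for in ([Ki], Problem 1.92), was determined by U.\ Kaiser [K].

Write $\hat{\pi}(M)$ for the set of free homotopy classes of loops in $M$, and
$\mathfrak{b}(M)$ for the set of finite unordered sequences
$\alpha=[\alpha_1,\ldots,\alpha_r]$ of such classes, with repetitions allowed. The
classes of the components of a link form its \textit{type}
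$\alpha\in\mathfrak{b}(M)$. Write $I(M)$ for the space of immersions of finitely
many circles in $M$, modulo permutation of the circles. We will give a new proof of
Kaiser's two main results.

\medskip

\noindent \textbf{Theorem 1 (Kaiser).} \textit{The space $I(M)$ carries a local
system $\mathfrak{Z}$ of free $R$-modules of rank one for which
$\mathcal{S}(M)\cong H_0(I(M),\mathfrak{Z})$.}

\medskip

\noindent \textbf{Theorem 2 (Kaiser).} \textit{With the integers
$\varepsilon(\alpha)\geq 0$ defined below,
$$\mathcal{S}(M)\cong\bigoplus_{\alpha\in\mathfrak{b}(M)}
R/(q^{2\varepsilon(\alpha)}-1)$$
as $R$-modules.}

\medskip

Let $\lambda:H_2(M)\otimes H_1(M)\rightarrow\Z$ be the intersection pairing. We
apply it to closed surfaces and loops through their homology classes. For
$\beta\in\hat{\pi}(M)$, a \textit{$\beta$-torus} is a map
$c:S^1\times S^1\rightarrow M$ whose restriction to $S^1\times *$ has class $\beta$.
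In other words, it is a self-homotopy of a loop of class $\beta$. This loop can be
prescribed, because conjugating $c$ by a homotopy does not change its homology
class. The index $\varepsilon(\alpha)$ is the non-negative generator of the subgroup
of $\Z$ spanned by the numbers
$$\lambda(c,\alpha_1)+\cdots+\lambda(c,\alpha_r),\qquad
c\ \text{an $\alpha_i$-torus},\quad 1\leq i\leq r.$$

The proof in [K] counts crossing changes and twists along loops in $I(M)$. It first
shows that the count is homotopy invariant, by X.\ S.\ Lin's transversality theory
for two-parameter families of singular links. It then evaluates the count, by
Whitney's formula for an immersed torus in $M\times S^1$ and a K\"unneth
decomposition. Loops that permute components are treated with specially chosen base
links. The affine self-linking and linking numbers of V.\ Chernov [C] and of Chernov
and Yu.\ Rudyak [CR] are also defined by counting along homotopies. The homological
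counterparts of theorem 2 are Przytycki's $q$-analogue of $H_1(M)$ [P2] and
Pontryagin's classification of framed links up to cobordism. The short proof of the
latter in [CRS] compares a link with a reference knot by a normal Euler number in
$M\times[0,1]$, and again uses Whitney's formula.

From these papers we keep the comparison with reference knots, and the idea of
Przytycki and Kaiser that relations come from moving a component around a torus. The
new step is to replace the count by a closed formula. Let a star denote the push-off
along the framing. For disjoint links $K$ and $B$ in $S^3$, the difference of the
writhes factors like a difference of squares:
$$\lk(K,K^*)-\lk(B,B^*)=\lk(K-B,\,K^*+B^*).$$
The same factorization underlies the Finn--Antonsen formula for relative magnetic
helicity ([FA], see also [BF]). In a general $M$ the left side is undefined. But a
homotopy $A$ from $B$ to $K$ gives the right side a meaning, as the intersection
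number $A\cdot(K^*+B^*)$. Adding a torus $c$ to $A$ adds $2\lambda(c,K)$, which is
the exponent in theorem 2. This one observation replaces both the two-parameter
analysis and the $4$-dimensional computation. Permutations of components will need
no separate argument.

\section{The general results}

As in [K], we can distinguish self-crossings from the other crossings. Put
$R'=\Z[q_1^{\pm1},q_2^{\pm1}]$ and $\q^{(m,n)}=q_1^mq_2^n$. We call the following
operations on links \textit{moves}, and give each a \textit{weight} in $\Z^2$:
\begin{center}
\begin{tabular}{ll}
an isotopy & $(0,0)$\\
$K\rightarrow K^{(1)}$ & $(1,0)$\\
$K_-\rightarrow K_+$, both strands on one component & $(2,0)$\\
$K_-\rightarrow K_+$, the strands on different components & $(0,2)$
\end{tabular}
\end{center}
The inverse operations are moves of the opposite weights. The weight of a sequence
of moves is the sum of their weights. Kaiser's $R'$-module $\mathcal{S}'(M)$ is
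generated by the links in $M$, with a relation $L=\q^vK$ whenever a move of weight
$v$ takes $K$ to $L$.

For $\alpha=[\alpha_1,\ldots,\alpha_r]$ define homomorphisms
$$\theta_i:H_2(M)\rightarrow\Z^2,\qquad
\theta_i(c)=\Big(\lambda(c,\alpha_i),\ \sum_{j\neq i}\lambda(c,\alpha_j)\Big).$$
Let $\Gamma'(\alpha)\subset\Z^2$ be the subgroup spanned by all $\theta_i(c)$ with
$c$ an $\alpha_i$-torus. Let $J(\alpha)\subset R'$ be the ideal generated by the
elements $\q^{2g}-1$, where $g$ runs through $\Gamma'(\alpha)$ or, equivalently,
through any generating set of it. Like every subgroup of $\Z^2$, the group
$\Gamma'(\alpha)$ has generators of the form $(\varepsilon_1,\varepsilon_2)$ and
$(\varepsilon_3,0)$ with $\varepsilon_1,\varepsilon_3\geq0$. In these terms
$$J(\alpha)=(q_1^{2\varepsilon_1}q_2^{2\varepsilon_2}-1,\ q_1^{2\varepsilon_3}-1).$$

\noindent \textbf{Theorem 3 (Kaiser).} \textit{The space $I(M)$ carries a local
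system $\mathfrak{Z}'$ of free $R'$-modules of rank one for which
$\mathcal{S}'(M)\cong H_0(I(M),\mathfrak{Z}')$.}

\medskip

\noindent \textbf{Theorem 4 (Kaiser).} \textit{As $R'$-modules,
$$\mathcal{S}'(M)\cong\bigoplus_{\alpha\in\mathfrak{b}(M)}R'/J(\alpha).$$}

Theorems 1 and 2 follow by setting $q_1=q_2=q$. Indeed, this turns the presentation
of $\mathcal{S}'(M)$ into that of $\mathcal{S}(M)$, and $H_0$ commutes with change
of coefficients because it is a cokernel. Moreover, $(m,n)\mapsto m+n$ maps
$\Gamma'(\alpha)$ onto $\varepsilon(\alpha)\Z$.

Theorem 4 is proved in sections 3 and 4, and theorem 3 is deduced in section 5.

\section{The writhe is an intersection number}

We use two standard facts.

\medskip

\noindent \textbf{(a)} \textit{Intersection numbers.} A singular $2$-chain $A$ and a
$1$-cycle $z$ that misses $\partial A$ have an intersection number $A\cdot z$. It is
additive in both variables, and equals $\lambda(A,z)$ if $\partial A=0$. It is
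constant when $A$ and $z$ are deformed with $z$ staying off $\partial A$. If a strand
occurs in $\partial A$ with coefficient $n$, and $m$ is a small positive meridian of
that strand, then $A\cdot m=n$. Call a passage of two strands through each other
\textit{positive} if it turns a negative crossing into a positive one. A positive
passage of $z$ through the strand above adds $m$ to $z$, and so adds $n$ to
$A\cdot z$.

\medskip

\noindent \textbf{(b)} \textit{General position.} After a small perturbation fixing
its ends, a homotopy between two embedded unions of circles consists of finitely
many isotopies and crossing changes. If its ends miss a fixed link $B$, we can also
arrange that it meets $B$ only in finitely many crossing changes, at other times.
This is the usual transversality count: a vanishing tangent vector imposes three
conditions on two variables, and a double point imposes three conditions on three
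variables. A framing can be carried along the perturbed homotopy, and corrected by
twists at the end. Thus every homotopy between the underlying curves of two links is
realized, up to homotopy relative to its ends, by a sequence of moves.

\medskip

Fix $\alpha\in\mathfrak{b}(M)$. For each class $\beta$ occurring in $\alpha$ choose
\textit{one} framed knot $B_\beta$ of class $\beta$. Choose these knots disjoint, and
let $B$ be their union.

Let $K$ be a link of type $\alpha$ that misses $B$, with components $K_i$ of class
$\alpha_i$. Put $B_i=B_{\alpha_i}$, so that $B_i=B_j$ whenever $\alpha_i=\alpha_j$.
Choose homotopies $A=(A_1,\ldots,A_r)$ from the $B_i$ to the $K_i$, and regard them
as singular annuli with $\partial A_i=K_i-B_i$. With push-offs taken in a thin
tubular neighbourhood of $K\cup B$, define
$$\ell_{ij}=A_i\cdot(K_j^*+B_j^*),\qquad
w(K,A)=\Big(\sum_i\ell_{ii},\ \sum_{i\neq j}\ell_{ij}\Big)\in\Z^2.$$
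The second sum is over ordered pairs. The reference knot of a component depends only
on its homotopy class, so $w(K,A)$ does not depend on how the components are
numbered.

\medskip

\noindent \textbf{Lemma 1.} \textit{Adding an $\alpha_i$-torus $c$ to $A_i$ adds
$2\theta_i(c)$ to $w(K,A)$. Hence the class $w(K)$ of $w(K,A)$ in
$\Z^2/2\Gamma'(\alpha)$ is independent of $A$.}

\medskip

\noindent \textit{Proof.} Only the $i$-th row of $(\ell_{ij})$ changes. Its $j$-th
entry increases by $c\cdot(K_j^*+B_j^*)=2\lambda(c,\alpha_j)$, since both curves have
class $\alpha_j$. For the second statement, note that two choices of $A_i$, glued
along their common ends, form an $\alpha_i$-torus. $\square$

\medskip

\noindent \textbf{Lemma 2.} \textit{Suppose that a sequence of moves of weight $v$
takes $K$ to a link $L$ that also misses $B$. Let $H_i$ be the annulus swept out by
the $i$-th component, and let $A+H$ consist of the annuli $A_i$ prolonged by the
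$H_i$. Then
$$w(L,A+H)=w(K,A)+v.$$}

\noindent \textit{Proof.} By (b) we may assume that the moving link meets $B$ only
in finitely many crossing changes, at times other than those of its own twists and
crossing changes. The small perturbation needed for this affects neither side of the
equation. We prolong the annuli as the link moves, and follow the numbers
$\ell_{ij}$ using (a).

During an isotopy in $M\setminus B$ the push-offs stay off all the $\partial A_i$,
so nothing changes. Three kinds of events remain, together with their inverses. For
the last two, observe that in a positive passage of two framed strands, each strand
passes positively through the push-off of the other, exactly once.

\begin{enumerate}
\item[\textbf{(i)}] \textit{A positive twist on $K_i$.} This adds a positive
meridian of $K_i$ to $K_i^*$. So $\ell_{ii}$ increases by $1$, and $w$ by $(1,0)$.

\item[\textbf{(ii)}] \textit{A positive passage of $K_i$ through $K_j$.} The passage
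of $K_i$ through $K_j^*$ adds $1$ to $\ell_{ij}$, and that of $K_j$ through $K_i^*$
adds $1$ to $\ell_{ji}$. So $w$ increases by $(2,0)$ if $i=j$, and by $(0,2)$ if
$i\neq j$.

\item[\textbf{(iii)}] \textit{A positive passage of $K_i$ through $B_\beta$.} Consider
any $j$ with $\alpha_j=\beta$, possibly $j=i$. The passage of $K_i$ through $B_j^*$
adds $1$ to $\ell_{ij}$. That of $B_j$ through $K_i^*$ adds $-1$ to $\ell_{ji}$,
because $B_j$ has coefficient $-1$ in $\partial A_j$. The two contributions go to
the same coordinate of $w$ and cancel.
\end{enumerate}

\noindent No other entries change. Event (iii) is part of an isotopy of the moving
link, so in every case $w$ changes by the weight of the move. $\square$

\section{Computation of the skein modules}

\noindent \textit{Proof of theorem 4.} Moves preserve the type of a link. Hence
$\mathcal{S}'(M)=\bigoplus_\alpha\mathcal{S}'_\alpha$, where $\mathcal{S}'_\alpha$ is
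presented by the links of type $\alpha$ and the moves between them. Every such link
can be isotoped off $B$. By lemmas 1 and 2, $w(K)$ then depends only on the isotopy
class of $K$, and a move of weight $v$ adds $v$ to it. So there is an $R'$-linear map
$$W:\mathcal{S}'_\alpha\longrightarrow R'/J(\alpha),\qquad W(K)=\q^{w(K)}.$$

Fix a link $K$ of type $\alpha$ that misses $B$, with annuli $A$. By (b), every link
of type $\alpha$ is obtained from $K$ by moves. Thus $K$ generates
$\mathcal{S}'_\alpha$.

Let $c$ be an $\alpha_i$-torus. Regard it as a self-homotopy of $K$ in which only
$K_i$ moves, and realize it by a sequence of moves from $K$ to $K$, using (b). By
lemma 2 this sequence has weight $w(K,A+H)-w(K,A)$, which is $2\theta_i(c)$ by
lemma 1. Therefore $K=\q^{2\theta_i(c)}K$ in $\mathcal{S}'_\alpha$, and so
$J(\alpha)K=0$.

It follows that $1\mapsto K$ defines a surjection
$R'/J(\alpha)\rightarrow\mathcal{S}'_\alpha$. Its composition with $W$ is
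multiplication by the unit $\q^{w(K)}$. Hence both maps are isomorphisms. $\square$

\section{The local coefficients}

The annuli also provide the local system.

\medskip

\noindent \textit{Proof of theorem 3.} Every immersion can be perturbed to an
embedding. So by (b) the immersions of type $\alpha$ form a path component
$I_\alpha$ of $I(M)$. We treat one $\alpha$ at a time.

For a loop $y$ of class $\alpha_i$, let $P_y$ be the $R'$-module with a generator
$[C]$ for each homotopy $C$ from $B_i$ to $y$, and with the relations
$$[D]=\q^{-2\theta_i(D-C)}[C].$$
This is unambiguous, since $\theta_i=\theta_j$ when $\alpha_i=\alpha_j$. As
$\theta_i$ is additive, $P_y$ is free of rank one, and any $[C]$ is a basis.
Prolongation of homotopies makes the $P_y$ a local system on the space of loops of
class $\alpha_i$. For an ordered immersion $x=(x_1,\ldots,x_r)$ of type $\alpha$ put
$$\mathfrak{Z}'_x=P_{x_1}\otimes_{R'}\cdots\otimes_{R'}P_{x_r}.$$
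Permutations of the circles act on this local system by permuting the factors. A
permutation that fixes $x$ acts trivially on $\mathfrak{Z}'_x$, because the flip of
$P\otimes P$ is the identity when $P$ is free of rank one. So $\mathfrak{Z}'$
descends to a local system on $I_\alpha$. The rule
$[C_1]\otimes\cdots\otimes[C_r]\mapsto1$ maps it to the constant system
$R'/J(\alpha)$, and induces a homomorphism
$$\sigma:H_0(I_\alpha,\mathfrak{Z}')\longrightarrow R'/J(\alpha).$$

For a parametrized link $K$ of type $\alpha$ that misses $B$, put
$$e(K)=\q^{w(K,A)}\,[A_1]\otimes\cdots\otimes[A_r]\in\mathfrak{Z}'_K.$$
By lemma 1 this is independent of $A$. By lemma 2, transport along a sequence of
moves of weight $v$ from $K$ to $L$ takes $\q^ve(K)$ to $e(L)$. This includes
orientation-preserving changes of parametrization, which are isotopies. So $e$
defines a homomorphism
$\mathcal{S}'_\alpha\rightarrow H_0(I_\alpha,\mathfrak{Z}')$. It is onto, because
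$I_\alpha$ is path connected and $e(K)$ generates its fibre. It is injective, because
$\sigma\circ e$ is the isomorphism $W$. $\square$

\medskip

\noindent \textbf{Remark.} Transport around a closed sequence of moves of weight $v$
is multiplication by $\q^{-v}$. Up to the direction of transport, this is the
monodromy by which the local system is defined in ([K], theorem 6). Its homotopy
invariance is thus a consequence of the formula for $w$.

\section{An example concerning the self-writhe}

Setting $q_1=q$ and $q_2=1$ in $\mathcal{S}'(M)$ gives the self-writhe module
$\mathcal{W}(M)$. By theorem 4, its summand of type $[\beta]$ is $R/(q^{2d}-1)$, where
$d$ is the greatest common divisor of the numbers $\lambda(c,\beta)$ over all
$\beta$-tori $c$. Theorem 5 in the arXiv version of [K] makes the further assertion
that singular spheres can replace the tori here. We do not reprove this, because the
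following example shows that it needs an additional hypothesis. Theorems 1--4 are
not affected.

\medskip

\noindent \textbf{Example.} Let $p:T^3\rightarrow M$ be the quotient of
$T^3=\mathbb{R}^3/\Z^3$ by the free orientation-preserving involution
$\tau(x,y,z)=(-x,-y,z+\frac12)$. Then $\pi_2(M)=0$, so the assertion would make
$\mathcal{W}(M)$ free. Put $b(s)=(s,0,s)$ and $c(s,t)=(s,t,s)$, and let $\beta$ be
the class of $pb$. Then $pc$ is a $\beta$-torus. Since $\lambda(c,b)=0$ in $T^3$,
$$\lambda(pc,\beta)=\lambda(c,b+\tau b)
=\pm\det\begin{pmatrix}1&0&1\\0&1&0\\-1&0&1\end{pmatrix}=\pm2.$$
So a knot of class $\beta$ is a non-zero element of $\mathcal{W}(M)$ annihilated by
$q^4-1$. This manifold is a circle bundle over the Klein bottle. Seifert pieces over
non-orientable surfaces already appear as exceptions in Chernov's existence results
for affine self-linking numbers ([C], section 2).

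\bigskip

\begin{scriptsize}

\centerline{\textsc{REFERENCES}}

\begin{description}

\item[{[BF]}]
\textsc{M.\ A.\ Berger, G.\ B.\ Field}.
\textsl{The topological properties of magnetic helicity}.
J.\ Fluid Mech.\ 147, 1984, 133--148

\item[{[C]}]
\textsc{V.\ Chernov}.
\textsl{Framed knots in $3$-manifolds and affine self-linking numbers}.
arXiv:math/0105139

\item[{[CR]}]
\textsc{V.\ Chernov, Yu.\ Rudyak}.
\textsl{Toward a general theory of linking invariants}.
arXiv:math/0302295

\item[{[CRS]}]
\textsc{M.\ Cencelj, D.\ Repov\v{s}, M.\ Skopenkov}.
\textsl{Classification of framed links in $3$-manifolds}.
arXiv:0705.4166

\item[{[FA]}]
\textsc{J.\ M.\ Finn, T.\ M.\ Antonsen, Jr}.
\textsl{Magnetic helicity: what is it and what is it good for?}
Comments Plasma Phys.\ Controlled Fusion 9, 1985, 111

\item[{[K]}]
\textsc{U.\ Kaiser}.
\textsl{Quantum deformations of fundamental groups of oriented $3$-manifolds}.
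Trans.\ Amer.\ Math.\ Soc.\ 356, 2004, 3869--3880; arXiv:math/0202293.
Our citations refer to the arXiv version.

\item[{[Ki]}]
\textsc{R.\ Kirby}.
\textsl{Problems in low-dimensional topology}.
in Geometric Topology (Athens, GA, 1993), Part 2, AMS/IP Studies in Advanced
Mathematics, 1997

\item[{[P1]}]
\textsc{J.\ Przytycki}.
\textsl{Algebraic topology based on knots: an introduction}.
in Proceedings of Knots 96, ed.\ S.\ Suzuki, 1997, 279--297

\item[{[P2]}]
\textsc{J.\ Przytycki}.
\textsl{A $q$-analogue of the first homology group of a $3$-manifold}.
Contemp.\ Math.\ 214, 1998, 135--143

\end{description}

\end{scriptsize}
\end{document}
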